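\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\tab}{\mathrm{tab}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\col}[2]{\bigl[\begin{smallmatrix}#1\\#2\end{smallmatrix}\bigr]}

\title{Full groups of topological Markov shifts\\
and itineraries on the unit interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we will give a short proof of the theorem of Matsumoto and
Matui which identifies the continuous full group $\Gamma_A$ of a one-sided
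topological Markov shift with the group of $A$-adic tables and with the group
of $A$-adic PL functions. We will embed $[0,1)$ into the shift space by
itineraries, so that each PL function becomes the restriction of an element
of $\Gamma_A$, and we will read a table off its PL function by means of the
slopes. The only result we quote is the Perron--Frobenius theorem.
\end{abstract}

\section{Introduction}

The groups $V_N$, $N\ge 2$, were constructed by G.~Higman \cite{Higman} after
R.~J.~Thompson's example $V_2$. An element of $V_N$ can be described as a
homeomorphism which replaces prefixes of infinite words, as a finite table of
words taken up to expansion, or as a piecewise linear bijection of $[0,1)$
(see \cite{Brown}, \cite{CFP}). V.~Nekrashevych \cite{Nek} has used tables to
place $V_N$ in the Cuntz algebra $\mathcal{O}_N$.

Let $A$ be an irreducible $\{0,1\}$-matrix which is not a permutation matrix.
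The prefix replacements of the topological Markov shift $(X_A,\sigma_A)$ form
its continuous full group $\Gamma_A$, which has been studied by K.~Matsumoto
\cite{MaPacific} and H.~Matui \cite{Matui2015}. In \cite{MM}, they have
introduced the group $\Gamma_A^{\tab}$ of equivalence classes of $A$-adic
tables and the group $\Gamma_A^{\PL}$ of $A$-adic PL functions. A table $T$
defines a homeomorphism $\tau_T$ of $X_A$ and a PL function $f_T$ on $[0,1)$,
and their main result \cite[Theorem 6.3]{MM} is the following.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
The maps $[T]\mapsto\tau_T$ and $[T]\mapsto f_T$ are well defined and give
isomorphisms of groups
\[
\Gamma_A\cong\Gamma_A^{\tab}\cong\Gamma_A^{\PL}.
\]
\end{theorem}

The proof in \cite{MM} is the only one we know for general $A$; a parallel
argument for $\beta$-shifts is in \cite{MMbeta}. It takes a measure on $X_A$
from Ruelle's theory, represents the Cuntz--Krieger algebra $\mathcal{O}_A$
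on $L^2([0,1])$, and derives properties of intervals from operator identities.
It then compares tables with homeomorphisms and with PL functions separately.

We will use neither operator algebras nor measures, and will make both
comparisons at once. The itinerary map $c_A:[0,1)\to X_A$ is injective, and
$c_A\circ f_T=\tau_T\circ c_A$ holds with no exceptional points. This gives
the middle step of the cycle
\[
T\approx T'\ \Longrightarrow\ \tau_T=\tau_{T'}\ \Longrightarrow\
f_T=f_{T'}\ \Longrightarrow\ T\approx T',
\]
where $\approx$ is the equivalence of tables. The first step is built into
the definition of $\approx$. The last holds because the slope of $f_T$ tells
the length of a word in $T$, and the image then tells the word. The cycle
replaces \cite[Lemmas 5.3 and 6.2]{MM}. It also shows that the product of
classes of tables is well defined and that $A$-adic PL functions are closed
under composition, so neither fact has to be checked beforehand.

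The ingredients are known. The definitions are those of \cite{MM}, and passing
to a common expansion is the usual device for Thompson's groups
(\cite{Higman}, \cite{CFP}). Itineraries and interval maps of constant slope
are classical (see W.~Parry \cite{Parry}, and V.~Deaconu and F.~Shultz
\cite{DS} for their relation to $\mathcal{O}_A$). The closest use of the idea
behind $c_A$ that we know is O.~Tanner's realization of Stein's groups as
topological full groups on an interval with doubled points
(\cite[Lemma 4.4]{Tanner}, see also \cite[Section 3]{MatuiStein}). Our
contribution is the arrangement of these ingredients into the cycle above.

Theorem \ref{thm:intro} will be proved in Section \ref{sec:iso}. The two
sections after it are not needed for the proof. They recover the other results
on $\Gamma_A$ announced in \cite{MM}: the description of the subgroups
$F_A\subset T_A$, the chain rule for the derivative $D_\tau$, and the
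following theorem (\cite[Theorem 7.10]{MM}), in which $f_\tau$ is the PL
function corresponding to $\tau$.

\begin{theorem}[Theorem \ref{thm:rho}]
There is a continuous, order preserving map $\rho_A$ of $X_A$ onto $[0,1]$
such that, for each $\tau\in\Gamma_A$, the equalities
\[
f_\tau(\rho_A(x))=\rho_A(\tau(x)),\qquad f_\tau'(\rho_A(x))=D_\tau(x)
\]
hold for all but finitely many $x\in X_A$.
\end{theorem}

We write $\N=\{1,2,\dots\}$ and $\Zp=\N\cup\{0\}$. References to \cite{MM}
follow its arXiv version.

\section{Preliminaries}

We fix $N>1$ and an irreducible $N\times N$ matrix $A$ with entries in
$\{0,1\}$ which is not a permutation matrix. By the Perron--Frobenius theorem
(\cite[Theorem 4.2.3]{LM}), the spectral radius $\beta$ of $A$ has a unique
eigenvector $(p_j)$ with
\begin{equation}\label{eq:PF}
\sum_{j=1}^N A(i,j)p_j=\beta p_i,\qquad p_i>0,\qquad \sum_{j=1}^N p_j=1.
\end{equation}
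Summing over $i$, we see that $\beta$ is a weighted mean of the column sums of
$A$. No row or column of $A$ vanishes and $A$ is not a permutation matrix, so
these sums are at least $1$ and not all equal to $1$. Hence $\beta>1$.

Let $X_A$ be the compact space of sequences $(x_n)_{n\in\N}$ in
$\{1,\dots,N\}$ with $A(x_n,x_{n+1})=1$ for all $n$, and let $\sigma_A$ be the
map which deletes the first symbol. We write $x|_n$ for the prefix
$x_1\cdots x_n$. Such words are called admissible, and $B_n(X_A)$ is the set
of those of length $n$. All words below are admissible, and the empty word
$\emptyset$ is allowed. A word $\mu$ has length $|\mu|$, and its cylinder
$U_\mu$ is the nonempty clopen set of sequences beginning with $\mu$. The
lexicographic order is written $\prec$.

A word $\eta$ is a \emph{follower} of $\mu$ if $\mu\eta$ is admissible. We
write $\mu\sim\nu$ if $\mu$ and $\nu$ have the same followers; in \cite{MM}
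this is written $\Gamma_*^+(\mu)=\Gamma_*^+(\nu)$. Admissibility concerns only
consecutive symbols, so $\mu\sim\nu$ holds exactly when the same symbols
follow $\mu$ and $\nu$. In particular it holds when $\mu$ and $\nu$ end in the
same symbol. If $\mu\sim\nu$, then $\mu\eta\sim\nu\eta$ for every follower
$\eta$, and $\nu z\mapsto\mu z$ is a homeomorphism of $U_\nu$ onto $U_\mu$.

\begin{definition}
The \emph{continuous full group} $\Gamma_A$ consists of the homeomorphisms
$\tau$ of $X_A$ which admit continuous functions $k,l:X_A\to\Zp$ with
\begin{equation}\label{eq:kl}
\sigma_A^{k(x)}(\tau(x))=\sigma_A^{l(x)}(x),\qquad x\in X_A.
\end{equation}
\end{definition}

\section{$A$-adic intervals and PL functions}

We attach to each word $\mu$ an interval $I_\mu$, closed on the left and open
on the right. Put $I_\emptyset=[0,1)$. Given $I_\mu$, cut it from left to
right into intervals $I_{\mu j}$ of lengths
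\begin{equation}\label{eq:length}
|I_{\mu j}|=\beta^{-|\mu|}p_j,
\end{equation}
where $j$ runs in increasing order through the symbols following $\mu$. This
is possible by \eqref{eq:PF}: the lengths add up to $1$ if $\mu=\emptyset$,
and to $\beta^{1-|\mu|}p_i=|I_\mu|$ if $\mu$ ends in $i$. For each $n$, the
intervals $I_\mu$, $\mu\in B_n(X_A)$, therefore partition $[0,1)$ in
lexicographic order, and $0<|I_\mu|\le\beta^{1-n}$. They are the
\emph{$A$-adic intervals} of \cite{MM}, having the same order and the same
lengths \cite[(4.1)]{MM}.

Each $t\in[0,1)$ lies in one interval of each level, and these intervals are
nested. Hence there is a unique point $c_A(t)\in X_A$, the \emph{itinerary} of
$t$, such that
\begin{equation}\label{eq:c}
c_A(t)\in U_\mu\iff t\in I_\mu\qquad\text{for all words }\mu.
\end{equation}
The map $c_A$ is injective because $\beta^{1-n}\to0$.

\begin{lemma}\label{lem:partition}
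The cylinders $U_{\nu(1)},\dots,U_{\nu(m)}$ partition $X_A$ if and only if the
intervals $I_{\nu(1)},\dots,I_{\nu(m)}$ partition $[0,1)$.
\end{lemma}
\begin{proof}
Take $n\ge\max_i|\nu(i)|$. Both conditions say that each word in $B_n(X_A)$
begins with $\nu(i)$ for exactly one $i$.
\end{proof}

Let $h_{\mu,\nu}$ be the increasing affine map of $\mathbb{R}$ which takes
$I_\nu$ onto $I_\mu$.

\begin{lemma}\label{lem:affine}
If $\mu\sim\nu$, then $h_{\mu,\nu}$ has slope $\beta^{|\nu|-|\mu|}$, and
$h_{\mu,\nu}(I_{\nu\eta})=I_{\mu\eta}$ for every follower $\eta$ of $\nu$.
\end{lemma}
\begin{proof}
The intervals $I_\mu$ and $I_\nu$ are cut into pieces indexed by the same
symbols $j$ in the same order, and
$|I_{\mu j}|=\beta^{|\nu|-|\mu|}|I_{\nu j}|$ by \eqref{eq:length}. So
$h_{\mu,\nu}$ has the stated slope and takes $I_{\nu j}$ onto $I_{\mu j}$,
that is, $h_{\mu,\nu}=h_{\mu j,\nu j}$. As $\mu j\sim\nu j$, induction on
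$|\eta|$ gives $h_{\mu,\nu}=h_{\mu\eta,\nu\eta}$.
\end{proof}

Let $f_A:[0,1)\to[0,1)$ be the map which equals $h_{j,ij}$ on $I_{ij}$ for
each $ij\in B_2(X_A)$.

\begin{definition}[{\cite[Definitions 4.5 and 4.6]{MM}}]\label{defn:PL}
A function $f$ on $[0,1)$ is an \emph{$A$-adic PL function} if there are
partitions $[0,1)=\bigsqcup_{i=1}^m I_{\nu(i)}=\bigsqcup_{i=1}^m I_{\mu(i)}$
such that, for each $i$,
\[
f_A^{|\nu(i)|}(I_{\nu(i)})=f_A^{|\mu(i)|}(I_{\mu(i)})
\quad\text{and}\quad f=h_{\mu(i),\nu(i)}\ \text{ on }I_{\nu(i)}.
\]
The set of these functions is written $\Gamma_A^{\PL}$.
\end{definition}

In the language of \cite{MM}, the sets $I_{\nu(i)}\times I_{\mu(i)}$ are the
$A$-adic rectangles of a pattern, and the graph of $f$ consists of their
diagonals.

\begin{lemma}\label{lem:rectangle}
We have $f_A^{|\nu|}(I_\nu)=f_A^{|\mu|}(I_\mu)$ if and only if $\mu\sim\nu$.
\end{lemma}
\begin{proof}
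Since $j\sim ij$, Lemma \ref{lem:affine} gives $f_A(I_{ij\eta})=I_{j\eta}$.
Iterating, we get $f_A^{|\nu|}(I_{\nu j})=I_j$. Thus $f_A^{|\nu|}(I_\nu)$ is
the disjoint union of the $I_j$ over the symbols $j$ following $\nu$.
\end{proof}

\section{$A$-adic tables and their actions}

\begin{definition}[{\cite[Definition 5.1]{MM}}]
An \emph{$A$-adic table} is an array of words
\[
T=\begin{bmatrix}\mu(1)&\cdots&\mu(m)\\ \nu(1)&\cdots&\nu(m)\end{bmatrix}
\]
in which $\mu(i)\sim\nu(i)$ for all $i$ and the cylinders of each row
partition $X_A$. The order of the columns is disregarded.
\end{definition}

A table $T$ defines a homeomorphism $\tau_T$ of $X_A$ and, by Lemma
\ref{lem:partition}, a bijection $f_T$ of $[0,1)$. For each column
$\col{\mu}{\nu}$ we set
\[
\tau_T(\nu z)=\mu z\quad(\nu z\in U_\nu),\qquad
f_T(t)=h_{\mu,\nu}(t)\quad(t\in I_\nu).
\]
The maps $\tau_T$ are the cylinder maps of \cite{MM}, where $\Gamma_A$ is
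described both by them and by \eqref{eq:kl}. Part (ii) of the next lemma
confirms that the two descriptions agree.

\begin{lemma}\label{lem:onto}
Let $T$ range over the $A$-adic tables.
\begin{enumerate}
\item $\Gamma_A^{\PL}$ is the set of all $f_T$.
\item $\Gamma_A$ is the set of all $\tau_T$. Given $\tau,k,l$ as in
\eqref{eq:kl}, one can choose $T$ with $\tau_T=\tau$ so that
$l-k=|\nu|-|\mu|$ on $U_\nu$ for each column $\col{\mu}{\nu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Apply Lemmas \ref{lem:partition} and \ref{lem:rectangle} to Definition
\ref{defn:PL}.

(ii) The map $\tau_T$ satisfies \eqref{eq:kl} with $k=|\mu|$ and $l=|\nu|$ on
$U_\nu$. Conversely, let $\tau,k,l$ be given. By compactness there is
$n>\max l$ such that $k(x)$, $l(x)$ and the word $\omega=\tau(x)|_{k(x)}$ are
constant on $U_\nu$ for each $\nu\in B_n(X_A)$. On $U_\nu$ we then have
$\tau(\nu z)=\mu z$ with $\mu=\omega\nu_{l+1}\cdots\nu_n$, so that
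$|\nu|-|\mu|=l-k$. The words $\mu$ and $\nu$ end in the same symbol, whence
$\mu\sim\nu$ and $\tau(U_\nu)=U_\mu$. As $\tau$ is bijective, the columns
$\col{\mu}{\nu}$ form a table.
\end{proof}

An \emph{expansion} of $T$ is obtained by choosing for each column
$\col{\mu}{\nu}$ a partition $U_\nu=\bigsqcup_{j=1}^r U_{\nu\eta_j}$, and
replacing the column by the columns $\col{\mu\eta_j}{\nu\eta_j}$. Applying
$\tau_T$ gives $U_\mu=\bigsqcup_j U_{\mu\eta_j}$, so an expansion is a table,
and it defines the same homeomorphism as $T$. Let $\approx$ be the equivalence
relation generated by expansions, and let $\Gamma_A^{\tab}$ be the set of
classes $[T]$.

For every large $n$, the table $T$ has an expansion with lower row $B_n(X_A)$:
take for the $\eta_j$ all followers of length $n-|\nu|$. With $n-|\mu|$ in
place of $n-|\nu|$, we get an expansion with upper row $B_n(X_A)$. Thus two
tables $T_1$ and $T_2$ have expansions with columns $\col{\mu_\omega}{\omega}$
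and $\col{\omega}{\nu_\omega}$ respectively, where $\omega$ runs through some
$B_n(X_A)$. The columns $\col{\mu_\omega}{\nu_\omega}$ form a table
$T_1\circ T_2$. Whichever expansions are chosen, we have
\begin{equation}\label{eq:product}
\tau_{T_1\circ T_2}=\tau_{T_1}\circ\tau_{T_2},
\end{equation}
since both sides send $\nu_\omega z$ to $\mu_\omega z$. The product in
$\Gamma_A^{\tab}$ is $[T_1]\circ[T_2]=[T_1\circ T_2]$. We will see in Theorem
\ref{thm:main} that it is well defined.

\section{Isomorphisms among the three groups}\label{sec:iso}

We first show that $f_T$ is the restriction of $\tau_T$ to the itineraries.

\begin{lemma}\label{lem:conj}
For every $A$-adic table $T$, we have $c_A\circ f_T=\tau_T\circ c_A$.
\end{lemma}
\begin{proof}
Let $\col{\mu}{\nu}$ be a column of $T$, let $t\in I_\nu$, and write
$c_A(t)=\nu z$. For every prefix $\eta$ of $z$ we have $t\in I_{\nu\eta}$, and
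hence $f_T(t)\in I_{\mu\eta}$ by Lemma \ref{lem:affine}. So
$c_A(f_T(t))=\mu z=\tau_T(c_A(t))$.
\end{proof}

\begin{proposition}\label{prop:cycle}
For $A$-adic tables $T$ and $T'$, the following are equivalent:
\begin{enumerate}
\item $T\approx T'$.
\item $\tau_T=\tau_{T'}$.
\item $f_T=f_{T'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) $\Rightarrow$ (ii): An expansion does not change $\tau_T$.

(ii) $\Rightarrow$ (iii): This follows from Lemma \ref{lem:conj}, as $c_A$ is
injective.

(iii) $\Rightarrow$ (i): By the two implications above, an expansion does not
change $f_T$. So we may assume that $T$ and $T'$ have the same lower row
$B_n(X_A)$. Let $\mu$ and $\mu'$ be the words above $\nu\in B_n(X_A)$ in $T$
and $T'$. Comparing the slopes and the images of $f_T$ and $f_{T'}$ on
$I_\nu$, we get from Lemma \ref{lem:affine}
\[
\beta^{n-|\mu|}=\beta^{n-|\mu'|},\qquad I_\mu=I_{\mu'}.
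\]
Since $\beta>1$, the first equality gives $|\mu|=|\mu'|$. Distinct words of
equal length have disjoint intervals, so the second gives $\mu=\mu'$. Hence
$T=T'$.
\end{proof}

The main theorem now follows.

\begin{theorem}\label{thm:main}
The sets $\Gamma_A$ and $\Gamma_A^{\PL}$ are groups under composition, and
$\Gamma_A^{\tab}$ is a group under the product of tables. The maps
$[T]\mapsto\tau_T$ and $[T]\mapsto f_T$ give isomorphisms
\[
\Gamma_A\cong\Gamma_A^{\tab}\cong\Gamma_A^{\PL}.
\]
The PL function corresponding to $\tau\in\Gamma_A$ is
$f_\tau=c_A^{-1}\circ\tau\circ c_A$.
\end{theorem}
\begin{proof}
Both maps are well defined and injective by Proposition \ref{prop:cycle}, and
surjective by Lemma \ref{lem:onto}. The set $\Gamma_A$ contains the identity,
is closed under composition by \eqref{eq:product}, and is closed under
inverses because exchanging the rows of $T$ inverts $\tau_T$. So it is a
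group. By \eqref{eq:product}, the product in $\Gamma_A^{\tab}$ is this group
law carried over by the bijection $[T]\mapsto\tau_T$. In particular the
product is well defined. Finally, by Lemma \ref{lem:conj}, the bijection
$\tau_T\mapsto f_T$ is $\tau\mapsto c_A^{-1}\circ\tau\circ c_A$, which
preserves composition.
\end{proof}

\section{Derivatives and the surjection onto $[0,1]$}

For $\tau\in\Gamma_A$ and $k,l$ as in \eqref{eq:kl}, the \emph{derivative} of
$\tau$ is the continuous function $D_\tau=\beta^{\,l-k}$ on $X_A$.

\begin{proposition}\label{prop:derivative}
For each $t\in[0,1)$, the right derivative of $f_\tau$ at $t$ is
$D_\tau(c_A(t))$. The function $D_\tau$ is independent of the choice of $k$
and $l$, and
\[
D_{\tau_2\circ\tau_1}=D_{\tau_1}\cdot(D_{\tau_2}\circ\tau_1),\qquad
D_{\tau^{-1}}=(D_\tau\circ\tau^{-1})^{-1}.
\]
\end{proposition}
\begin{proof}
Take $T$ as in Lemma \ref{lem:onto} (ii). For a column $\col{\mu}{\nu}$ and
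$t\in I_\nu$, both numbers in the first assertion equal
$\beta^{|\nu|-|\mu|}$. By \eqref{eq:c}, the image of $c_A$ meets every
cylinder and is thus dense. So $D_\tau$ is determined by $f_\tau$. An $A$-adic
PL function is increasing and affine on some interval $[t,t+\varepsilon)$ for
each $t$, so right derivatives obey the chain rule. This gives the two
formulas on the image of $c_A$, and by continuity on $X_A$.
\end{proof}

For $x\in X_A$, the closed intervals $\overline{I}_{x|_n}$ decrease to a
single point. We call it $\rho_A(x)$.

\begin{theorem}\label{thm:rho}
The map $\rho_A:X_A\to[0,1]$ is continuous, order preserving and surjective.
Each $\tau\in\Gamma_A$ admits a finite set $S_\tau\subset X_A$ such that, for
$x\in X_A\setminus S_\tau$,
\begin{enumerate}
\item $f_\tau(\rho_A(x))=\rho_A(\tau(x))$,
\item $f_\tau$ is differentiable at $\rho_A(x)$ with derivative $D_\tau(x)$.
\end{enumerate}
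\end{theorem}
\begin{proof}
If $x|_n=y|_n$, then $|\rho_A(x)-\rho_A(y)|\le\beta^{1-n}$. If
$x|_n\prec y|_n$, then $\rho_A(x)\le\rho_A(y)$. So $\rho_A$ is continuous and
order preserving. Its image is compact and contains every
$t=\rho_A(c_A(t))$ in $[0,1)$, and hence equals $[0,1]$.

Write $\tau=\tau_T$, and let $S_\tau$ consist of the least and the greatest
points of the cylinders in the lower row of $T$. Let $\col{\mu}{\nu}$ be a
column and $x=\nu z\in U_\nu\setminus S_\tau$. Choose $y\prec x\prec y'$ in
$U_\nu$. For large $n$, the intervals $I_{y|_n}$, $I_{x|_n}$, $I_{y'|_n}$ are
disjoint and lie in this order in $I_\nu$. Hence $\rho_A(x)$ is an interior
point of $I_\nu$, and $f_\tau=h_{\mu,\nu}$ near it. By Lemma \ref{lem:affine},
$h_{\mu,\nu}$ takes $\overline{I}_{\nu\eta}$ onto $\overline{I}_{\mu\eta}$ for
every prefix $\eta$ of $z$, which proves (i). Its slope is
$\beta^{|\nu|-|\mu|}=D_\tau(x)$, which proves (ii).
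\end{proof}

The set $S_\tau$ displayed in \cite[Section 7]{MM} contains only the least
points, but the greatest ones are also needed. For the full $2$-shift, let
$\tau$ change the first symbol and let $x=1222\cdots$. Then
$f_\tau(\rho_A(x))=f_\tau(1/2)=0$, whereas $\rho_A(\tau(x))=1$. This does not
affect the statement of \cite[Theorem 7.10]{MM}.

\section{The subgroups $F_A$ and $T_A$}

Arrange the columns of a table so that the lower row increases. Following
\cite[Section 8]{MM}, the table is called \emph{order preserving} if the upper
row increases, and \emph{cyclic order preserving} if a cyclic permutation of
the upper row increases. The classes of such tables form $F_A^{\tab}$ and
$T_A^{\tab}$ respectively, and their homeomorphisms form $F_A$ and $T_A$. The
sets $F_A^{\PL}$ and $T_A^{\PL}$ are defined by the same conditions on the
positions of the intervals in Definition \ref{defn:PL}.

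\begin{proposition}[{\cite[Proposition 8.3]{MM}}]
These six sets are groups, and the isomorphisms of Theorem \ref{thm:main}
restrict to
\[
F_A\cong F_A^{\tab}\cong F_A^{\PL},\qquad
T_A\cong T_A^{\tab}\cong T_A^{\PL}.
\]
\end{proposition}
\begin{proof}
For words with disjoint cylinders, $\mu\prec\mu'$ holds exactly when $I_\mu$
lies to the left of $I_{\mu'}$. So the isomorphisms match the sets as stated.
An $A$-adic PL function increases on each of its pieces. Therefore
$F_A^{\PL}$ consists of the elements of $\Gamma_A^{\PL}$ which preserve the
order of $[0,1)$, and $T_A^{\PL}$ of those which preserve its cyclic order.
Both are subgroups.
\end{proof}

\end{document}
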